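\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\W}{\mathcal W}
\newcommand{\N}{\mathcal N}
\newcommand{\M}{\mathcal M}
\DeclareMathOperator{\Pic}{Pic}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Rational homology disk smoothings and four lines]
{Rational homology disk smoothings and four lines in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The weighted homogeneous surface singularities with a rational homology disk
($\Q$HD) smoothing include three families $\W$, $\N$, $\M$, each depending on
three parameters. Completing work of Fowler, Wahl proved that all their $\Q$HD
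smoothings come from explicit blow-ups of four general lines in $\PP^2$, and so
counted the smoothing components. We give a short proof of this theorem. If one
subtracts certain arms of the curve at infinity from the anticanonical class,
the result is effective by Riemann--Roch, and it supplies a $-1$ curve which
leads directly to the four lines. No configurations of conics or cubics have to
be examined, and small values of the parameters need no separate argument.
\end{abstract}
\maketitle

\section{Introduction}

A smoothing of a complex normal surface singularity $(V,0)$ is a \emph{$\Q$HD
smoothing} if its Milnor fibre has the rational homology of a point. The weighted
homogeneous singularities admitting one have resolution graphs in a list
determined by Stipsicz--Szab\'o--Wahl \cite{SSW} and Bhupal--Stipsicz \cite{BS}.
According to the recent paper \cite{BPSS}, there are no examples which are not
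weighted homogeneous.

Pinkham's method \cite{P} compactifies the Milnor fibre by a star-shaped
configuration of rational curves, whose weighted graph $\Gamma$ is dual to the
resolution graph. Counting smoothings thus becomes a problem on projective
surfaces.

\begin{definition}
A \emph{$\Gamma$ surface} is a smooth projective rational surface $Z$ with a
normal crossing divisor $E=\sum E_i$, whose components are smooth rational curves
forming a basis of $\Pic Z\otimes\Q$, and with an identification (the
\emph{marking}) of the weighted graph of $E$ with $\Gamma$. Isomorphisms are
required to respect the markings.
\end{definition}

We consider the graphs $\W(p,q,r)$, $\N(p,q,r)$, $\M(p,q,r)$, where
$p,q,r\geq0$. Each has four \emph{main curves}: the central curve $E_0$, and
curves $P,Q,R$ of self-intersection $-(p+2)$, $-(q+2)$, $-(r+2)$. The other
curves form three \emph{tails} $T_X$, for $X\in\{P,Q,R\}$. The tail $T_X$ is a
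chain of $n_X-1$ curves of self-intersection $-2$, attached at one end to a main
curve $\phi(X)$. The table lists the three arms, read outward from $E_0$.
\[
\begin{array}{c|c|l|c|c}
 &E_0^2&\text{arms}&n_P,\ n_Q,\ n_R&\phi(P),\phi(Q),\phi(R)\\ \hline
\W&1&(P,T_R),\ (Q,T_P),\ (R,T_Q)&p+2,\ q+2,\ r+2&Q,\ R,\ P\\
\N&0&(T_P),\ (Q,P,T_R),\ (R,T_Q)&p+2,\ q+3,\ r+2&E_0,\ R,\ P\\
\M&-1&(T_P),\ (T_R),\ (Q,R,P,T_Q)&p+2,\ q+3,\ r+3&E_0,\ P,\ E_0
\end{array}
\]
We number the curves of $T_X$ as $T_{X,1},\dots,T_{X,n_X-1}$, starting from the
free end, or \emph{tip}. In every type exactly three pairs of main curves are
disjoint, namely the pairs $\{X,\phi(X)\}$. With $n_{E_0}=0$, each main curve $U$
satisfies
\begin{equation}\label{self}
U^2=1-n_U-\#\phi^{-1}(U).
\end{equation}

Fowler's \emph{Basic Models} (\cite{F}, \cite{W}) can now be described uniformly.
Take four lines $\ell_U\subset\PP^2$ in general position, indexed by the main
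curves. For each $X\in\{P,Q,R\}$, blow up $\ell_X\cap\ell_{\phi(X)}$, and then
blow up $n_X-1$ more times where the newest exceptional curve meets the proper
transform of $\ell_X$. The first $n_X-1$ exceptional curves form $T_X$. By
\eqref{self}, the tails and the proper transforms of the lines give a $\Gamma$
surface, the \emph{first Basic Model}. It is unique up to isomorphism, since four
ordered general lines are projectively unique.

The last exceptional curve is not in $E$. It is a $-1$ curve which meets $X$ and
the tip of $T_X$, each once, and meets no other component of $E$. On any $\Gamma$
surface, we call such a curve an \emph{$X$-bridge}.

In three cases there is a \emph{second Basic Model}. It is the first one with its
marking changed by the involution $\sigma$ of $\Gamma$ which exchanges two equal
arms:
\[
\begin{array}{ll}
\W(p,p,p):&(Q,T_P)\leftrightarrow(R,T_Q),\\
\N(q+2,q,0):&(T_P)\leftrightarrow(R,T_Q),\\
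\M(r+1,q,r):&(T_P)\leftrightarrow(T_R).
\end{array}
\]

Our purpose is to give a short proof of the main theorem of \cite{W}.

\begin{theorem}[Wahl]\label{main}
If $\Gamma$ is $\W(p,q,r)$, $\N(p,q,r)$ or $\M(p,q,r)$, with $p,q,r\geq 0$, then
any $\Gamma$ surface is isomorphic to a Basic Model.
\end{theorem}

\begin{corollary}[Fowler, Wahl]\label{count}
A singularity of type $\W(p,p,p)$, $\N(q+2,q,0)$ or $\M(r+1,q,r)$ has exactly two
$\Q$HD smoothing components. Any other singularity of type $\W$, $\N$ or $\M$ has
exactly one. In all these cases the Milnor fibre has abelian fundamental group.
\end{corollary}

Fowler \cite{F} obtained the theorem under the hypothesis that $\Pic Z$, as an
overlattice of the span of the $E_i$, is the same as for a Basic Model (see the
account in \cite{W}). This makes the classes of the expected bridges integral,
and he finds the curves by using Riemann--Roch and nef divisors. Wahl removed the
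hypothesis by another method, related to that of \cite{BS}. He modifies $(Z,E)$
near $E_0$ to create a $+1$ curve, which maps the new surface to $\PP^2$. The
image of the boundary then contains two conics in type $\N$, and a singular cubic
in type $\M$. There are three plane configurations to analyze for $\N$ and six
for $\M$, followed by four further cases in which $p$ or $r$ is zero. More
recently, Park and Shin \cite{PS} have used the linear system $|E_0|$, when
$E_0^2$ is $0$ or $1$, in a new derivation of the list of graphs.

We return to Fowler's use of Riemann--Roch, but apply it to a class which is
integral without any hypothesis. Let $A$ be the sum of those arms which contain a
main curve. On the first Basic Model, some of the bridges close $A$ up to an
anticanonical cycle, lying over the triangle $\ell_P+\ell_Q+\ell_R$. The sum of
these bridges therefore has class
\[
G=-K-A,
\]
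and this formula defines a divisor class on every $\Gamma$ surface. In type $\M$
it gives a bridge at once, and in type $\N$ it does so after a few lines. One
suitable bridge is enough to map $Z$ to $\PP^2$ so that all four main curves
become lines. From there a single argument, which for type $\W$ is essentially
Wahl's, covers all three types.

Corollary \ref{neg} and Lemma \ref{tails} below have counterparts in \cite{W},
but are proved here. We assume only standard surface theory: Riemann--Roch, the
Hodge index theorem, the factorization of birational morphisms into blow-ups, and
the following facts about a smooth projective rational surface $Z$. One has
$K^2=10-\rho(Z)$. A smooth rational curve of self-intersection $1$ is the
pull-back of a line under a birational morphism to $\PP^2$. A smooth rational
curve of self-intersection $0$ is a fibre of a $\PP^1$-fibration, and every fibre
of such a fibration is supported on a normal crossing tree.

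\section{Negative curves on a $\Gamma$ surface}

From now on $(Z,E)$ is a $\Gamma$ surface of type $\W$, $\N$ or $\M$, with
canonical class $K$. Counting the components of $E$ gives
\begin{equation}\label{rank}
\rho(Z)=1+n_P+n_Q+n_R.
\end{equation}
Write $(\alpha,\beta,\gamma)=(n_P,n_Q,n_R)$, and define rational numbers
$b_P,b_Q,b_R$ as follows.
{\small
\[
\begin{array}{c|c|c|c|c}
 &d&d\,b_P&d\,b_Q&d\,b_R\\ \hline
\W&\alpha\beta\gamma+1&\beta\gamma-\gamma+1&\gamma\alpha-\alpha+1
  &\alpha\beta-\beta+1\\
\N&(\alpha-1)\beta\gamma+\beta-1&\beta+\gamma-1&(\alpha-1)(\gamma-1)+1
  &(\alpha-1)\beta-1\\
\M&\beta(\alpha\gamma-\alpha-\gamma)+\gamma&\gamma&\alpha\gamma-\alpha-\gamma
  &\alpha
\end{array}
\]}%
In all cases $0<b_X<1$. (In type $\M$, note that $\beta,\gamma\geq3$, so that
$\alpha\gamma-\alpha-\gamma\geq\alpha-1$.) Put $a_X=1-b_X$ and
$a_{E_0}=b_P+b_Q+b_R$. Substitution shows that
\begin{equation}\label{lin}
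n_Xb_X=a_{\phi(X)}\qquad(X=P,Q,R).
\end{equation}

\begin{proposition}\label{can}
In $\Pic Z\otimes\Q$ one has
\[
-K=\sum_{U\ \mathrm{main}}a_U\,U+\sum_{X}\sum_{k=1}^{n_X-1}k\,b_X\,T_{X,k}.
\]
\end{proposition}

\begin{proof}
The $E_i$ form a basis, and by adjunction their intersections with either side
depend only on $\Gamma$. So we may work on the first Basic Model. Since
$\sum a_U=3$, we have $-K_{\PP^2}=\sum a_U\ell_U$. When a node of an
anticanonical $\Q$-divisor is blown up, with branches of coefficients $a$ and
$a'$, the divisor stays anticanonical if the new curve is given coefficient
$a+a'-1$. As $\ell_X$ has coefficient $1-b_X$, equation \eqref{lin} shows that
the successive curves over $\ell_X\cap\ell_{\phi(X)}$ receive the coefficients
$(n_X-1)b_X,\dots,b_X,0$.
\end{proof}

\begin{corollary}\label{neg}
An irreducible curve $C\not\subset E$ with $C^2<0$ is a $-1$ curve.
\end{corollary}

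\begin{proof}
The curve $C$ meets $E$, because the $E_i$ span $\Pic Z\otimes\Q$. All
coefficients in Proposition \ref{can} are positive, so $K\cdot C<0$. Now use
adjunction.
\end{proof}

\begin{lemma}\label{tails}
Let $H$ be a $\Q$-divisor with $H^2>0$, orthogonal to every curve in the tails,
and let $C$ be a $-1$ curve with $H\cdot C=0$. Then
$C\cdot(T_P+T_Q+T_R)\leq1$, and $C$ can meet a tail only in one of its end
curves.
\end{lemma}

\begin{proof}
By the Hodge index theorem, a nonzero effective divisor orthogonal to $H$ has
negative square. If $C$ meets two distinct tail curves $T,T'$, or meets $T=T'$ at
least twice, then $(2C+T+T')^2\geq0$. If $C$ meets a curve $T$ with two
neighbours $T',T''$ in its tail, then $(2C+2T+T'+T'')^2\geq0$.
\end{proof}

\section{How to find a bridge and four lines}

\subsection{The class $-K-A$}

In this subsection $\Gamma$ has type $\N$ or $\M$. Put
\begin{equation}\label{H}
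H=E_0+\sum_{\phi(X)=E_0}\ \sum_{k=1}^{n_X-1}\frac{k}{n_X}\,T_{X,k}.
\end{equation}
This divisor is orthogonal to every curve in the tails. Moreover
$H^2=H\cdot E_0$ equals $1-1/n_P$ in type $\N$ and $1-1/n_P-1/n_R$ in type $\M$,
and both numbers are positive. Thus $H$ is nef and $H^\perp$ is negative
definite. Also $K\cdot H=K\cdot E_0<0$.

\begin{lemma}\label{RR}
Let $D$ be an integral divisor with $D\cdot H=0$, $D^2=K\cdot D<0$, and
$D\cdot E_i\geq0$ for all $i$. Then there is a $-1$ curve $C\not\subset E$ with
$C\cdot H=0$ and $C\cdot D<0$. If $D^2=-1$, then $C$ is numerically equivalent
to $D$.
\end{lemma}

\begin{proof}
Riemann--Roch gives $\chi(\mathcal O_Z(D))=1$, and $h^2(D)=0$ because
$(K-D)\cdot H<0$. So we may take $D$ effective. Its components are orthogonal to
$H$, and therefore have negative square. As $D^2<0$, some component $C$ has
$C\cdot D<0$. It cannot be one of the $E_i$, so it is a $-1$ curve by Corollary
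\ref{neg}. If $D^2=-1$, then $D-C$ lies in $H^\perp$ and has square
$-2-2\,C\cdot D\geq0$, so it is numerically trivial.
\end{proof}

Let $A$ be the reduced sum of the arms which contain a main curve. There are
$s=E_0^2+2$ such arms: two in type $\N$ and one in type $\M$.

\begin{lemma}\label{G}
The divisor $G=-K-A$ has degree $1$ on the $2s$ end curves of the arms in $A$,
and degree $0$ on all other $E_i$. It satisfies $G\cdot H=0$ and
$G^2=K\cdot G=-s$.
\end{lemma}

\begin{proof}
By adjunction, the degree of $G$ on a component of $A$ is $2$ minus the number of
its neighbours in $A$. Its degree is $s-s=0$ on $E_0$, and is $0$ on each curve
of a tail attached to $E_0$. Hence $G\cdot H=0$ and $G\cdot A=2s$. By
\eqref{rank} we have $K^2=s-(p+q+r)$, while $K\cdot A=p+q+r$. So $K\cdot G=-s$,
and $G^2=-K\cdot G-A\cdot G=-s$.
\end{proof}

\subsection{Blowing down to four lines}

Now let $\Gamma$ have any of the three types. By a \emph{line map} we mean a
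birational morphism $\pi:Z\to\PP^2$ which contracts the tails and sends each main
curve $U$ onto a line $\ell_U$.

\begin{lemma}\label{exist}
A line map exists in each of the following situations:
\begin{enumerate}
\item $\Gamma$ has type $\W$;
\item $\Gamma$ has type $\N$ or $\M$, and $Z$ has a $Q$-bridge;
\item $\Gamma$ has type $\N$, and $Z$ has a $P$-bridge.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1), let $L=E_0$. In (2), contract the bridge and then $T_Q$, and let $L$ be
the image of $Q$; this raises $Q^2=1-n_Q$ by $n_Q$. In (3), contract the bridge
and then $T_P$, and let $L$ be the image of $E_0$; this raises $E_0^2=0$ by $1$.
Each time $L$ is a smooth rational curve with $L^2=1$, which meets each of the
other three main curves once and misses the remaining tails. The system $|L|$
gives the required map.
\end{proof}

\begin{proposition}\label{lines}
Let $\pi$ be a line map. Then the four lines are in general position, and there
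is a permutation $\psi$ of $\{P,Q,R\}$ such that
\begin{equation}\label{psi}
\psi(X)\ \text{is disjoint from}\ \phi(X),\qquad n_{\psi(X)}=n_X.
\end{equation}
The map $\pi$ consists of $n_X$ successive blow-ups along $\ell_{\psi(X)}$,
starting at $\ell_{\psi(X)}\cap\ell_{\phi(X)}$, for each $X$. The first $n_X-1$
exceptional curves form $T_X$, and the last joins the tip of $T_X$ to $\psi(X)$.
In particular, if $\psi$ is the identity, then $(Z,E)$ is the first Basic Model.
\end{proposition}

\begin{proof}
By \eqref{rank}, $\pi$ contracts exactly three curves besides the tails. They are
$-1$ curves by Corollary \ref{neg}, and are pairwise disjoint since the
exceptional locus is negative definite. Every connected component of that locus
contains a $-1$ curve, so each tail meets one of the three. Apply Lemma
\ref{tails} to the pull-back of a line. It shows that the three curves can be
labelled $C_X$ so that the exceptional locus consists of three disjoint chains
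$T_X+C_X$, with $C_X$ at an end.

The chain $T_X+C_X$ lies over a point $z_X$. It is produced by $n_X\geq2$
successive blow-ups; its curves occur in the order of their creation, with $C_X$
last. Distinct lines through $z_X$ are separated by the first blow-up, so at most
one main curve meets $C_X$. The only main curve meeting $T_X$ is $\phi(X)$. Hence
$z_X$ lies on at most two of the four lines.

On the other hand, three pairs of main curves are disjoint, and the two lines of
each pair must cross at one of the three points $z_X$. So each $z_X$ lies on
exactly two lines, $\ell_{\phi(X)}$ and $\ell_{\psi(X)}$, where the main curve
$\psi(X)$ meets $C_X$ and is disjoint from $\phi(X)$. No three lines meet
elsewhere, because $E$ has normal crossings. Since $\psi(X)$ meets $C_X$, its
line passes through all $n_X$ centres. Therefore $\ell_{\phi(X)}$ passes only
through the first, so $\phi(X)$ meets the first curve of the chain, and $C_X$
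meets the tip of $T_X$.

Counting the centres on $\ell_U$ and comparing with \eqref{self} gives
\[
\sum_{\psi(X)=U}n_X=n_U
\]
for every main curve $U$. As $n_P,n_Q,n_R>0$, the map $\psi$ takes each of the
values $P,Q,R$. It is thus a permutation, and $n_{\psi(X)}=n_X$.
\end{proof}

The next three sections prove Theorem \ref{main}.

\section{Type $\Gamma=\W(p,q,r)$}

There is a line map by Lemma \ref{exist}. Here $\phi$ is a $3$-cycle, and by
\eqref{psi} the permutation $\phi^{-1}\psi$ has no fixed point. So $\psi$ is
either the identity, which gives the first Basic Model, or $\phi^2$.

If $\psi=\phi^2$, then \eqref{psi} forces $p=q=r$. The tip of the arm starting
with $U$ is then joined to $\phi(U)$, instead of $\phi^{-1}(U)$. Changing the
marking by $\sigma$ reverses the cyclic order of the arms, and so makes $\psi$
the identity. Thus $(Z,E)$ is the second Basic Model.

\section{Type $\Gamma=\N(p,q,r)$}

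The only main curve disjoint from $\phi(P)=E_0$ is $P$, and the only one of
$P,Q,R$ disjoint from $\phi(R)=P$ is $R$. So \eqref{psi} forces $\psi$ to be the
identity. By Lemma \ref{exist} and Proposition \ref{lines}, \emph{a surface with
a $P$-bridge or a $Q$-bridge is therefore the first Basic Model.}

Lemmas \ref{RR} and \ref{G} give a $-1$ curve $C\not\subset E$ with $C\cdot H=0$
and $C\cdot G<0$. The first condition says that $C$ misses $E_0$ and $T_P$. The
second says that $C\cdot A\geq2$.

Consider the $\PP^1$-fibration defined by $|E_0|$. The curves $Q$ and $R$ are
sections, while $C$ and all other components of $A$ lie in fibres. A section
together with finitely many fibres forms a normal crossing tree, so $C$ meets
each of the two arms in $A$ at most once. Hence it meets each exactly once, and
$C\cdot G=-1$.

Since $-K\cdot C=1$, the two curves met by $C$ have coefficients in Proposition
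\ref{can} which add up to $1$. By \eqref{lin}, the coefficients along the arms
are
\[
\begin{array}{ll}
(Q,P,T_R):&1-b_Q,\quad 1-b_P=\gamma b_R,\quad(\gamma-1)b_R,\ \dots,\ b_R;\\[2pt]
(R,T_Q):&1-b_R=\beta b_Q,\quad(\beta-1)b_Q,\ \dots,\ b_Q.
\end{array}
\]

\emph{Suppose $C$ meets $Q$.} The curve it meets in the other arm has coefficient
$b_Q$, so is the tip of $T_Q$. Thus $C$ is a $Q$-bridge.

\emph{Suppose $C$ meets $R$ but not $Q$.} In the same way, $C$ is an $R$-bridge.
Then $D=G-C$ has degree $1$ on $Q$ and on the tip of $T_Q$, and degree $0$ on the
other $E_i$. Also $D\cdot H=0$ and $D^2=K\cdot D=-1$. By Lemma \ref{RR}, $D$ is
the class of a $Q$-bridge.

\emph{Suppose $C$ meets neither $Q$ nor $R$.} Then it meets some $T_{Q,k}$. By
Lemma \ref{tails}, this is an end curve of $T_Q$, and the other curve met by $C$
is $P$. So $kb_Q=b_P$. Contracting the chain $C+T_Q$ raises $P^2$ from $-\alpha$
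to $\beta-\alpha$. This number is negative, since all the curves involved lie in
$H^\perp$. Hence $\alpha-1\geq\beta$, and
\[
d\,b_Q=(\alpha-1)(\gamma-1)+1\ \geq\ \beta(\gamma-1)+1
=d\,b_P+(\beta-1)(\gamma-2)\ \geq\ d\,b_P=k\,d\,b_Q .
\]
It follows that $k=1$, $\gamma=2$ and $\alpha=\beta+1$. In other words
$\Gamma=\N(q+2,q,0)$, and $C$ joins $P$ to the tip of $T_Q$. After the marking is
changed by $\sigma$, the curve $C$ is a $P$-bridge. Thus $(Z,E)$ is the second
Basic Model.

\section{Type $\Gamma=\M(p,q,r)$}

Here $A$ is a single arm, whose ends are $Q$ and the tip of $T_Q$, and $G^2=-1$.
By Lemmas \ref{RR} and \ref{G}, $G$ is the class of a $Q$-bridge. So there is a
line map.

Since $\phi(P)=\phi(R)=E_0$ meets $Q$, the permutation $\psi$ preserves
$\{P,R\}$. If it is the identity, we have the first Basic Model. Otherwise it
exchanges $P$ and $R$, and \eqref{psi} gives $n_P=n_R$, that is, $p=r+1$.
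Exchanging the names of $T_P$ and $T_R$ then makes $\psi$ the identity, so we
have the second Basic Model. This completes the proof of Theorem \ref{main}.
\qed

\section{Counting the smoothing components}

To pass from surfaces to smoothings we quote, as in \cite{W}, Pinkham's theorem
in the form given in \cite[(2.3.1)]{F} (see also \cite{P} and
\cite[(8.1)]{SSW}). For a singularity of type $\W$, $\N$ or $\M$ with dual graph
$\Gamma$, the $\Q$HD smoothing components correspond bijectively to the
isomorphism classes of $\Gamma$ surfaces $(Z,E)$, and the Milnor fibre is $Z-E$.

\begin{proof}[Proof of Corollary \ref{count}]
For the count, it remains to see that the two Basic Models, when there are two,
are not isomorphic.

In types $\W$ and $\M$, the involution $\sigma$ permutes the main curves and
permutes the tails, so both models have a line map. The pull-back of a line has
degree $1$ on the main curves and $0$ on the other $E_i$, which determines its
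class. So a line map is unique up to an automorphism of $\PP^2$, and $\psi$ is an
invariant of the marked surface. It is the identity for the first model, and is
not for the second.

In type $\N$, the first model has a $Q$-bridge $C$, and the second has a $-1$
curve $C'$ which meets $E$ only in $P$ and $T_{Q,1}$. If both curves lay on one
$\Gamma$ surface, then $C+C'+T_{Q,1}$ would be orthogonal to the divisor $H$ of
\eqref{H} and would have nonnegative square. This contradicts the Hodge index
theorem.

Finally, on a Basic Model, $Z-E$ contains the complement of four general lines as
a Zariski open subset. That complement has fundamental group $\mathbb Z^3$, which
maps onto $\pi_1(Z-E)$.
\end{proof}

\begin{remark}
The graph $\N(0,q,q)$ also has two equal arms. By Theorem \ref{main}, exchanging
them gives no new $\Gamma$ surface, so this symmetry is induced by an
automorphism of $Z$.
\end{remark}

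\end{document}
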